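\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The Dirichlet problem for $p(u)$-Laplace type equations\\ in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for equations modeled on $-\dv(|\nabla u|^{p(u)-2}\nabla u)=f$ for all exponents $1<\inf p\le \sup p<\infty$. This removes the restriction $\inf p>n$ from the existence and $L^1$-contraction theory of these equations. We also prove global H\"older continuity, higher integrability of the gradient, and existence when $p$ is merely continuous in $u$. One ingredient is a new density theorem: smooth functions are dense in $W^{1,q(\cdot)}$ as soon as $|\nabla q|^{q}$ is locally integrable.
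\end{abstract}

\section{Introduction}\label{sec:intro}
We consider the Dirichlet problem
\begin{equation}\label{ME}
\left\{\begin{aligned}
b(u)-\dv A(x,u,\nabla u)&=-\dv F&&\text{in }\Omega,\\
u&=\psi&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where the growth exponent of $A$ depends on the unknown. The model is the $p(u)$-Laplacian, for which $A(x,z,\xi)=|\xi|^{p(z)-2}\xi$. Throughout, $\Omega\subset\R^n$ ($n\ge2$) is a bounded Lipschitz domain, $\psi\in W^{1,\infty}(\R^n)$, and $b:\R\to\R$ is continuous and nondecreasing with $b(0)=0$. The case $b\equiv0$ is allowed.

The exponent is a function $p:\R^n\times\R\to[p_-,p_+]$ with $1<p_-\le p_+<\infty$, and $A:\Omega\times\R\times\R^n\to\R^n$ is a Carath\'eodory map. We require, for some $\Lambda\ge1$ and some nondecreasing function $\omega$ with $\omega(0)=\omega(0^+)=0$, that
\begin{align}
&|p(x,z)-p(y,z')|\le \frac{\Lambda}{\log(e+|x-y|^{-1})}+\omega(|z-z'|),\label{P}\\
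&A(x,z,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^{p(x,z)},\qquad |A(x,z,\xi)|\le\Lambda(1+|\xi|)^{p(x,z)-1},\label{A1}\\
&\big(A(x,z,\xi)-A(x,z,\eta)\big)\cdot(\xi-\eta)\ge0.\label{A2}
\end{align}
We write $l'=l/(l-1)$ and $p_u(x)=p(x,u(x))$. For a measurable exponent $q$ we put
\[
W^{1,q(\cdot)}_0(\Omega)=\big\{v\in W^{1,1}_0(\Omega):\ |\nabla v|^{q}\in L^1(\Omega)\big\}.
\]

\begin{definition}\label{def:weak}
Let $F\in L^{p_-'}(\Omega;\R^n)$. A function $u$ is a weak solution of \eqref{ME} if $u-\psi\in W_0^{1,p_u(\cdot)}(\Omega)$, $b(u)\in L^1(\Omega)$, and
\[
\int_\Omega \big(A(x,u,\nabla u)-F\big)\cdot\nabla\varphi+b(u)\varphi\,dx=0
\qquad\text{for all bounded }\varphi\in W_0^{1,p_u(\cdot)}(\Omega).
\]
\end{definition}

These are the broad solutions of \cite{ABO1,ABO2}. When $b\equiv 0$, truncation removes the boundedness of $\varphi$, and one obtains the notion used in \cite{CO}.

For a given exponent $p(x)$, the theory usually rests on Zhikov's log-H\"older condition. It yields density of smooth functions \cite{Z1}, higher integrability \cite{Z2}, and H\"older continuity of solutions \cite{Al,FZ}. Other sufficient conditions for density are found in \cite{ER,Z3}, and a Muckenhoupt type condition for higher integrability in \cite{ABD}. Density fails in general, even for continuous exponents \cite{Z1,Ha,BDS}. Limits of approximate solutions can then sometimes be identified as distributional solutions \cite{Z4}, but the equation need not admit test functions from the energy space.

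When $p$ depends on $u$, no such condition on $p_u$ is available in advance. Andreianov, Bendahmane and Ouaro \cite{ABO2} proved existence and $L^1$-contraction under the assumption $p_->n$. Chipot and de Oliveira \cite{CO} proved existence for the model equation with $b\equiv0$ and Lipschitz $p$, again for $p_->n$. This assumption makes $u$ H\"older continuous by Morrey's embedding, so that $p_u$ is log-H\"older continuous. To our knowledge it is kept in the later work on the problem (see, for example, \cite{OS,SO}), and the range $p_-\le n$ has remained open. That range contains even the small perturbations $p(z)=2+\e\sin z$ of the Laplacian. For the functional $\int|\nabla u|^{p(x,u)}dx$, the absence of a Lavrentiev gap follows from \cite{Bo,BB}. There, however, only $u$ itself is approximated, and the exponent moves with the approximation. The equation requires all test functions to be approximated with $p_u$ held fixed.

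The aim of this paper is to remove the restriction $p_->n$. No bound on $p_+-p_-$ is imposed in its place. Set
\[
m_0=\frac{\max\{n,p_-\}}{p_--1}.
\]

\begin{theorem}[existence]\label{thm:exist}
Let \eqref{P}--\eqref{A2} hold. Then \eqref{ME} has a weak solution in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega$ is linear and $F\in L^{p_-'}(\Omega;\R^n)$;
\item[(b)] $\omega$ is arbitrary and $F\in L^m(\Omega;\R^n)$ for some $m>m_0$.
\end{enumerate}
In case (a), every distributional solution with $u-\psi\in W_0^{1,p_u(\cdot)}(\Omega)$ and $b(u)\in L^1(\Omega)$ is a weak solution.
\end{theorem}

Part (a) covers all right hand sides in $W^{-1,p_-'}(\Omega)$, for which solutions may be unbounded and $p_u$ discontinuous. Part (b) relies on the next result.

\begin{theorem}[global regularity]\label{thm:reg}
Let \eqref{P}--\eqref{A1} hold, let $F\in L^m(\Omega;\R^n)$ with $m>m_0$, and let $u$ be a weak solution of \eqref{ME}. Then
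\begin{equation}\label{main-est}
\|u\|_{C^{\alpha}(\overline\Omega)}+\int_\Omega|\nabla u|^{p_u+\e}\,dx\le C.
\end{equation}
Here $\alpha,\e>0$ depend only on $n$, $p_\pm$, $\Lambda$, $m$, and $\Omega$, while $C$ depends also on $\omega$, $b$, $\|F\|_{L^m}$, and $\|\psi\|_{W^{1,\infty}}$.
\end{theorem}

Since $\omega$ is arbitrary, $p_u$ need not be log-H\"older continuous even after \eqref{main-est} is known. Continuity in $z$ cannot be dropped: Proposition~\ref{ex:jump} shows that arbitrarily small jumps of $p$ allow bounded discontinuous solutions.

For uniqueness we assume in addition that, for $\xi\neq0$,
\begin{align}
&\big(A(x,z,\xi)-A(x,z,\eta)\big)\cdot(\xi-\eta)\ge\Lambda^{-1}(|\xi|+|\eta|)^{p(x,z)-2}|\xi-\eta|^2,\label{U1}\\
&|A(x,z,\xi)|\le\Lambda|\xi|^{p(x,z)-1},\label{U2}\\
&|A(x,z,\xi)-A(x,z',\xi)|\le\Lambda|z-z'|\big(|\xi|^{p(x,z)-1}+|\xi|^{p(x,z')-1}\big)\big(1+\big|\log|\xi|\big|\big).\label{U3}
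\end{align}
These conditions hold for $A=a(x)|\xi|^{p(x,z)-2}\xi$ if $\omega$ is linear and $a$ is measurable and lies between two positive constants.

\begin{theorem}[contraction and uniqueness]\label{thm:unique}
Let \eqref{P}--\eqref{A1} and \eqref{U1}--\eqref{U3} hold. Let $u$ and $v$ be weak solutions of \eqref{ME} with the same $\psi$ and with data $F_1,F_2\in L^m(\Omega;\R^n)$, $m>m_0$. Put $f_i=-\dv F_i$ and suppose that $f_1-f_2\in L^1(\Omega)$. Then
\begin{equation}\label{contraction}
\int_\Omega\big(b(u)-b(v)\big)_+\,dx\le\int_\Omega(f_1-f_2)_+\,dx.
\end{equation}
Moreover, $f_1\le f_2$ implies $u\le v$ in each of the following cases:
\begin{enumerate}
\item[(i)] $b$ is strictly increasing;
\item[(ii)] $p_+\le2$;
\item[(iii)] $b\equiv0$, and each $f_i$ is an integrable function that does not change sign.
\end{enumerate}
In particular, the weak solution is unique in these cases.
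\end{theorem}

Every $f\in L^s(\Omega)$ with $s\ge1$ and $s>n/p_-$ has the form $-\dv F$ with $F\in L^m$ for some $m>m_0$. Thus all of $L^1(\Omega)$ is allowed when $p_->n$, as in \cite{ABO2}. We make no claim of uniqueness outside the cases of Theorem~\ref{thm:unique}.

There are two main difficulties. The first is that $p_u$ may be discontinuous. What we do know is that $u$ has finite energy with respect to $p_u$, and Theorem~\ref{thm:density} shows that this alone gives density of smooth functions when $\omega$ is linear. It is a variable exponent counterpart of the density theorem for weights with square root in $H^1_{\rm loc}$ \cite{RZ,CF}. Our estimate for a single mollification loses a logarithm, which we recover by averaging over many dyadic scales. The scales on which the exponent changes too fast are controlled by a directional maximal function, much as in \cite{HMN}.

The second difficulty is the lack of scaling: multiplying $u$ by a large constant produces a coefficient of large contrast. For constant $p$, dependence on $u$ is handled in \cite{HNP,NP,N} through estimates that are uniform in a dilation parameter and an amplitude parameter. We also use two parameters, but we rescale the flux rather than the solution. Dividing the flux by $\lambda$ corresponds to the nonlinear substitution
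\[
u\longmapsto\int_0^u\lambda^{-1/(p(x_0,z)-1)}\,dz,
\]
which preserves the structure of the equation. De Giorgi's method is then run with $\lambda$ adapted to each level, in the spirit of intrinsic scaling \cite{Di}. The gradient estimate combines the same substitution with a stopping time argument as in \cite{KL}.

Section~\ref{sec:prelim} contains basic estimates and the statements of the two key results. The density theorem is proved in Section~\ref{sec:approx}, and Theorem~\ref{thm:reg} in Section~\ref{sec:estimates}. Theorems~\ref{thm:exist} and \ref{thm:unique} are deduced in Section~\ref{sec:main}. Appendix~\ref{app} gives two examples concerning the assumptions on $p$.

\section{Preliminaries and key results}\label{sec:prelim}
\subsection{Notation and basic facts}
We call a constant \emph{structural} if it depends only on $n$, $p_\pm$, $\Lambda$, $m$, and $\Omega$. It \emph{depends on the data} if it has the dependence of $C$ in \eqref{main-est}. We may and do take $m<\infty$. We fix
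\[
N=n+p_+,\qquad \gamma_-=\frac1{p_+-1},\qquad\gamma_+=\frac1{p_--1}.
\]
Since $\Omega$ is Lipschitz, a function in $W^{1,1}(\R^n)$ vanishing a.e.\ outside $\Omega$ belongs to $W_0^{1,1}(\Omega)$. Also, there is $c_\Omega>0$ such that
\begin{equation}\label{thick}
|B_r(x)\setminus\Omega|\ge c_\Omega|B_r|\qquad\text{for all }x\notin\Omega,\ 0<r\le1.
\end{equation}
Functions in $\psi+W_0^{1,1}(\Omega)$ are always extended by $\psi$ outside $\Omega$.

All exponents below take values in compact subsets of $(1,\infty)$. Hence Young's inequality holds pointwise with uniform constants, and $v_k\to v$ in $L^{q(\cdot)}$ if and only if $\int|v_k-v|^q\,dx\to0$; see \cite{DHHR}. We use the following fact \cite[Chapter~I, Lemma~4.1]{Di}: if $\kappa>0$ and the numbers $Y_l\ge 0$ satisfy
\begin{equation}\label{iteration}
Y_{l+1}\le C^{\,l+1}Y_l^{1+\kappa},
\end{equation}
then $Y_l\to0$ provided that $Y_0$ is small in terms of $C$ and $\kappa$. The next lemma is also well known.

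\begin{lemma}\label{lm:lsc}
Let $q_k\to q$ a.e.\ in $\Omega$, with values in a fixed compact subset of $(1,\infty)$. If $X_k\rightharpoonup X$ in $L^1(\Omega;\R^n)$ and $\int_\Omega|X_k|^{q_k}dx\le C$, then $|X|^q\in L^1(\Omega)$.
\end{lemma}
\begin{proof}
For a bounded field $\xi$ we have $\int (X_k\cdot\xi-|\xi|^{q_k'}/q_k')\,dx\le C$. Let $k\to\infty$ and take $\xi=|X|^{q-2}X\chi_{\{0<|X|\le l\}}$. This gives $\int_{\{|X|\le l\}}|X|^q/q\,dx\le C$ for every $l$.
\end{proof}

\subsection{Boundedness and an energy estimate}
For $m>m_0$ we have $m>p_-'$ and
\[
\nu:=\frac1{m(p_--1)}<\frac1n,\qquad \frac1{p_-}\Big(1-\frac{p_-'}m\Big)+\frac1{p_-'}=1-\nu.
\]

\begin{proposition}\label{prop:energy}
Under the assumptions of Theorem~\ref{thm:reg}, the quantities $\|u\|_{L^\infty(\Omega)}$ and $\int_\Omega|\nabla u|^{p_u}dx$ are bounded by a constant depending on the data.
\end{proposition}
\begin{proof}
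Let $k\ge\|\psi\|_\infty$ and $E_k=\{u>k\}$. Test with $\min\{(u-k)_+,T\}$, drop the nonnegative term containing $b$, use Young's inequality, and let $T\to\infty$. We get
\[
\int_{E_k}|\nabla u|^{p_-}dx\le C\int_{E_k}\big(1+|F|^{p_-'}\big)dx\le C|E_k|^{1-p_-'/m}.
\]
The Sobolev inequality in $W^{1,1}_0$ and H\"older's inequality now give
\[
(\tilde k-k)\,|E_{\tilde k}|^{1-1/n}\le C|E_k|^{1-\nu}\qquad\text{for }\tilde k>k.
\]
In particular, $|E_M|$ is small for large $M$, and $Y_l=|E_{M(2-2^{-l})}|$ satisfies \eqref{iteration}. Hence $u\le2M$ for some $M$ depending on the data. The lower bound is proved in the same way. Finally, the energy bound follows by testing with $u-\psi$.
\end{proof}

\subsection{Key results}
The first key result reduces to Zhikov's log-H\"older theorem when $h=0$. With $h=q$, it applies to every exponent $q\in W^{1,1}_{\rm loc}$ such that $|\nabla q|^q\in L^1_{\rm loc}$.

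\begin{theorem}[density]\label{thm:density}
Let $U\subset\R^n$ be open and let $q:U\to[q_-,q_+]\subset(1,\infty)$ be measurable. Suppose that there is $h\in W^{1,1}_{\rm loc}(U)$ with $|\nabla h|^q\in L^1_{\rm loc}(U)$ and
\begin{equation}\label{H}
|q(x)-q(y)|\le\frac\Lambda{\log(e+|x-y|^{-1})}+|h(x)-h(y)|
\end{equation}
for all $x,y\in U$ outside a null set. Then:
\begin{enumerate}
\item[(i)] $C^\infty(U)\cap W^{1,q(\cdot)}(U)$ is dense in $W^{1,q(\cdot)}(U)$.
\item[(ii)] If $\overline\Omega\subset U$ and $v\in W_0^{1,q(\cdot)}(\Omega)$ is bounded, there are uniformly bounded $v_J\in C_c^\infty(\Omega)$ with $v_J\to v$ a.e.\ and $\nabla v_J\to\nabla v$ in $L^{q(\cdot)}(\Omega)$.
\end{enumerate}
\end{theorem}

The second one measures oscillation by a length adapted to the size of the flux. Given $x_0\in\overline\Omega$, $\lambda>0$, and an interval $I\subset\R$, define
\begin{equation}\label{length}
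\gamma(z)=\frac1{p(x_0,z)-1},\qquad \Psi_\lambda(z)=\int_0^z\lambda^{-\gamma(t)}dt,\qquad |I|_\lambda=\int_I\lambda^{-\gamma(t)}dt.
\end{equation}
Notice that
\begin{equation}\label{length-scale}
t^{-\gamma_+}|I|_\lambda\le|I|_{t\lambda}\le t^{-\inf_I\gamma}|I|_\lambda\qquad\text{for }t\ge1.
\end{equation}
Let $I(r)$ be the closed interval between the essential infimum and supremum of $u$ on $B_r(x_0)$.

\begin{proposition}[reduction of oscillation]\label{prop:osc}
Under the assumptions of Theorem~\ref{thm:reg}, there are a structural constant $\theta\in(0,1)$ and a constant $K\ge1$ depending on the data with the following property. If $x_0\in\overline\Omega$, $0<r\le1$,
\[
Kr^{-n/m}\le\lambda\le r^{-N},\qquad\text{and}\qquad|I(r)|_\lambda\le r,
\]
then $|I(r/16)|_\lambda\le(1-\theta)r$.
\end{proposition}

\section{Approximating by smooth functions}\label{sec:approx}
In this section $U$, $q$, and $h$ are as in Theorem~\ref{thm:density}. Let $\rho\in C_c^\infty(B_1)$ be nonnegative with integral one; it need not be symmetric. Put $\rho_j(x)=2^{jn}\rho(2^jx)$ and
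\[
S_Jv=\frac1J\sum_{j=J+1}^{2J}\rho_j*v.
\]

\begin{lemma}\label{lm:dominate}
Let $v\in W^{1,1}(\R^n)\cap L^\infty(\R^n)$ have compact support in $U$, and let $|\nabla v|^q\in L^1(U)$. Then there is $J_0$ such that
\[
\sup_{J\ge J_0}|\nabla S_Jv|^{q}\in L^1(U).
\]
Consequently, $\nabla S_Jv\to\nabla v$ in $L^{q(\cdot)}(U)$.
\end{lemma}
\begin{proof}
Choose $J_0\ge1$ such that the closed $2^{1-J_0}$-neighborhood $U_2$ of $\supp v$ lies in $U$. Let $U_1$ be the closed $2^{-J_0}$-neighborhood, so that $\supp S_Jv\subset U_1$ for $J\ge J_0$. Set
\[
\Gamma=1+|\nabla v|+|\nabla h|,\qquad g=\Gamma^{q/q_-}\chi_{U_2}\in L^{q_-}(\R^n).
\]
For $\vartheta\in S^{n-1}$ define
\[
M_\vartheta g(x)=\sup_{t>0}\frac1t\int_0^tg(x-\tau\vartheta)\,d\tau,\qquad
\mu(x,\vartheta)=\big(M_\vartheta g(x)\big)^{q_-/q(x)}.
\]
Since $q_->1$, the one-dimensional maximal theorem on lines parallel to $\vartheta$ gives
\begin{equation}\label{maximal}
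\int_{U_1}\mu(x,\vartheta)^{q(x)}dx\le C(q_-)\int_{U_2}\Gamma^q\,dx.
\end{equation}
As $\nabla\rho_j$ has integral zero, polar coordinates yield
\begin{equation}\label{Dj}
|\nabla(\rho_j*v)(x)|\le\|\nabla\rho\|_\infty\int_{S^{n-1}}D_j(x,\vartheta)\,d\vartheta,\qquad
D_j(x,\vartheta)=4^j\int_0^{2^{-j}}|v(x-\tau\vartheta)-v(x)|\,d\tau.
\end{equation}
We claim that, for each $\vartheta$ and a.e.\ $x\in U_1$,
\begin{equation}\label{claim}
\frac1J\sum_{j=J+1}^{2J}D_j(x,\vartheta)\le C(\Lambda)\big(1+\|v\|_\infty\big)\mu(x,\vartheta)\qquad\text{for all }J\ge J_0.
\end{equation}

Fix $\vartheta$. After a change on a null set, $v$ and $h$ are locally absolutely continuous on almost every line parallel to $\vartheta$. For a.e.\ $x$, condition \eqref{H} also holds with $y=x-\tau\vartheta\in U$ for a.e.\ $\tau$. Fix such a point $x\in U_1$ on such a line, and let $J<j\le2J$.

Let $t_j$ be the largest number in $(0,2^{-j}]$ for which
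\[
|h(x-\tau\vartheta)-h(x)|\le 1/j\qquad\text{for all }0\le\tau\le t_j,
\]
and put $a_j=t_j^{-1}\int_0^{t_j}\Gamma(x-\tau\vartheta)\,d\tau\ge1$. Since $\log(e+2^j)\ge j/2$, condition \eqref{H} shows that
\[
q(x-\tau\vartheta)\ge s:=\max\{q(x)-3\Lambda/j,\ q_-\}\qquad\text{for a.e. }\tau\in(0,t_j).
\]
Jensen's inequality and $\Gamma\ge1$ give $a_j^{s/q_-}\le M_\vartheta g(x)$, that is, $a_j^s\le\mu^{q(x)}$. Because $0\le q(x)-s\le3\Lambda/j$, we have $\min\{a_j,2^j\}^{q(x)}\le 8^{\Lambda}a_j^s$. Therefore
\begin{equation}\label{key}
\min\{a_j,2^j\}\le8^\Lambda\mu.
\end{equation}

We always have $D_j\le2^{j+1}\|v\|_\infty$. If $t_j=2^{-j}$, then also $D_j\le a_j$, and \eqref{key} gives
\[
D_j\le(1+2\|v\|_\infty)\,8^\Lambda\mu.
\]
If $t_j<2^{-j}$, then $h$ changes by exactly $1/j$ on a segment of length $t_j$. Hence $a_j\ge2^j/j$, and \eqref{key} gives $2^j\le j\,8^\Lambda\mu\le2J\,8^\Lambda\mu$. A sum of distinct powers of two is at most twice its largest term, so
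\[
\sum_{J<j\le2J,\ t_j<2^{-j}}D_j\le 8J\,8^\Lambda\|v\|_\infty\,\mu.
\]
These two estimates prove \eqref{claim}.

By \eqref{Dj}, \eqref{claim}, Fubini's theorem, and Jensen's inequality,
\[
\sup_{J\ge J_0}|\nabla S_Jv(x)|^{q(x)}\le C\int_{S^{n-1}}\mu(x,\vartheta)^{q(x)}d\vartheta\qquad\text{for a.e. }x\in U_1.
\]
The right hand side is integrable by \eqref{maximal}. Finally, $\nabla S_Jv=S_J\nabla v\to\nabla v$ at the Lebesgue points of $\nabla v$, and dominated convergence applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:density}}]
(i) By truncation we may assume that $v\in W^{1,q(\cdot)}(U)$ is bounded. Let $\{\eta_i\}\subset C_c^\infty(U)$ be a locally finite partition of unity. We have $S_J(\eta_iv)\to\eta_iv$ boundedly a.e., and hence in $W^{1,q(\cdot)}(U)$ by Lemma~\ref{lm:dominate}. Given $\delta>0$, choose $J_i$ so large that the error is at most $2^{-i}\delta$ and the supports remain locally finite. Then $\sum_{i\ge1}S_{J_i}(\eta_iv)$ is smooth and lies within $\delta$ of $v$.

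(ii) Extend $v$ by zero. As $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\eta_i\}$ on $\overline\Omega$ and open balls $O_i\subset B_1$ such that
\[
(\overline\Omega\cap\supp\eta_i)+tO_i\subset\Omega\qquad\text{for all small }t>0.
\]
Apply Lemma~\ref{lm:dominate} to $\eta_iv$ with a kernel $\rho\in C_c^\infty(O_i)$, and sum over $i$.
\end{proof}

\section{Oscillation and gradient estimates}\label{sec:estimates}
Throughout this section $u$ is as in Theorem~\ref{thm:reg}, and $q=p_u$. By Proposition~\ref{prop:energy}, the function $b(u)$ is bounded. Integrating $b(u)\chi_\Omega$ in $x_1$, we write it as the divergence of a bounded field, which we absorb into $F$. Thus we may assume that $b\equiv0$. We extend $F$ by zero outside $\Omega$.

\subsection{A rescaled Caccioppoli inequality}
Let $x_0\in\overline\Omega$, $0<r\le1$, and $1\le\lambda\le r^{-N}$. For $y\in B_1$ and $x=x_0+ry$, set
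\begin{equation}\label{rescale}
w(y)=r^{-1}\Psi_\lambda(u(x)),\qquad \mathbf f(y)=\lambda^{-1}\big(1+|F(x)|\big),\qquad\widetilde\Omega=r^{-1}(\Omega-x_0).
\end{equation}
We keep the letter $q$ for the exponent in the variable $y$.

\begin{lemma}\label{lm:cacc}
There is a structural constant $C$ such that
\begin{equation}\label{flux}
C^{-1}|\nabla w(y)|^{q-1}\le\lambda^{-1}|\nabla u(x)|^{q-1}\le C|\nabla w(y)|^{q-1}\qquad\text{a.e. in }B_1.
\end{equation}
Moreover, let $g$ be Lipschitz in $B_1$, let $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$, and let $\zeta$ be $(w-g)_+$ or $(g-w)_+$. If $\eta\zeta=0$ a.e.\ outside $\widetilde\Omega$, then
\begin{equation}\label{cacc}
\int_{\{\zeta>0\}}\eta^{p_+}|\nabla w|^q\,dy\le C\int_{\{\eta\zeta>0\}}\big(\zeta|\nabla\eta|\big)^q+|\nabla g|^q+\mathbf f^{\,q'}\,dy.
\end{equation}
\end{lemma}
\begin{proof}
We have $\nabla w=\lambda^{-\gamma(u)}\nabla u$, and so
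\[
\lambda^{-1}|\nabla u|^{q-1}=\lambda^{\gamma(u)\,(p(x,u)-p(x_0,u))}\,|\nabla w|^{q-1}.
\]
The two values of $p$ are taken at the same $z=u(x)$, so $\omega$ plays no role here. By \eqref{P} and $1\le\lambda\le r^{-N}$, the power of $\lambda$ on the right lies between $e^{-N\Lambda\gamma_+}$ and $e^{N\Lambda\gamma_+}$. This proves \eqref{flux}.

It follows from \eqref{A1} and \eqref{flux} that $\mathbf a(y)=\lambda^{-1}A(x,u,\nabla u)$ satisfies
\[
\mathbf a\cdot\nabla w\ge C^{-1}|\nabla w|^q,\qquad|\mathbf a|\le C\big(|\nabla w|^{q-1}+\mathbf f\big).
\]
Written in the variable $x$, the function $\eta^{p_+}\zeta$ is admissible in Definition~\ref{def:weak}. Thus $\int(\mathbf a-F/\lambda)\cdot\nabla(\eta^{p_+}\zeta)\,dy=0$. With all integrals taken over $\{\eta\zeta>0\}$, we obtain
\[
\int\eta^{p_+}|\nabla w|^q\le C\int\eta^{p_+}\mathbf f\,|\nabla w|+C\int\eta^{p_+-1}\big(|\nabla w|^{q-1}+\mathbf f\big)\big(|\nabla g|+\zeta|\nabla\eta|\big).
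\]
Since $(p_+-1)q'\ge p_+$, Young's inequality gives \eqref{cacc}.
\end{proof}

\subsection{Global H\"older estimate}
\begin{proof}[\textbf{Proof of Proposition~\ref{prop:osc}}]
Enlarge $I(r)$ to an interval $[z_-,z_+]$ with $|[z_-,z_+]|_\lambda=r$. Define $z_0$ by $|[z_0,z_+]|_\lambda=r/4$.

\emph{Step 1: choice of an end of the interval.} Up to exchanging the roles of the two ends, we claim that for some $\varrho\in\{1/4,1\}$ and a structural $c>0$,
\begin{equation}\label{alt}
u\le z_0\ \text{ a.e. in }B_{\varrho r}(x_0)\setminus\Omega,\qquad|\{u\le z_0\}\cap B_{\varrho r/2}(x_0)|\ge c\,r^n.
\end{equation}
If $B_{r/4}(x_0)\subset\Omega$, take $\varrho=1/4$. On at least half of $B_{r/8}(x_0)$, the function $u$ lies on one side of the midpoint of $[z_-,z_+]$ for the length $|\cdot|_\lambda$.

Otherwise take $\varrho=1$. Then $|B_{r/2}(x_0)\setminus\Omega|\ge c\,r^n$ by \eqref{thick}. For large $K$ we also have
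\[
|\psi(B_r(x_0))|_\lambda\le2r\|\nabla\psi\|_\infty K^{-\gamma_-}\le r/2.
\]
So the interval $\psi(B_r(x_0))$ cannot extend beyond both ends of the middle half of $[z_-,z_+]$. This proves the claim. Since Lemma~\ref{lm:cacc} covers both signs, it suffices to treat \eqref{alt}.

\emph{Step 2: a flux scale for each level.} Let $\lambda_0=\lambda$, and define $z_i$ and $\lambda_i$ successively by
\[
|[z_{i+1},z_+]|_{\lambda_i}=r/8,\qquad|[z_{i+1},z_+]|_{\lambda_{i+1}}=r/4.
\]
By \eqref{length-scale}, $2^{-p_+}\lambda_i\le\lambda_{i+1}\le\lambda_i$. Let $w_i$ and $\mathbf f_i$ be given by \eqref{rescale} with $\lambda_i$ in place of $\lambda$, where we subtract the constant $r^{-1}\Psi_{\lambda_i}(z_i)$ from $w_i$. Then
\[
w_i\le1/4,\qquad\{w_i>0\}=\{u>z_i\},\qquad\{w_i>1/8\}=\{u>z_{i+1}\}.
\]
Let $i_*$ be a structural integer to be fixed below. Choose $K$ so large that $\lambda_i\ge1$ and $\|\mathbf f_i\|_{L^m(B_1)}\le1$ for $i\le i_*$. This is possible because $\lambda_i\ge2^{-i_*p_+}Kr^{-n/m}$.

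Write $E_i(k,t)=\{w_i>k\}\cap B_t$. By \eqref{alt}, we may use \eqref{cacc} with constant $g$. For $i\le i_*$, $k\ge0$, and $0<s<t\le\varrho$, it gives
\begin{equation}\label{DG}
\int_{E_i(k,s)}|\nabla w_i|^{p_-}dy\le C(t-s)^{-p_+}|E_i(k,t)|^{1-p_-'/m}.
\end{equation}
Here and in the next step, $C$ is structural and independent of $i_*$.

\emph{Step 3: De Giorgi's argument.} Let $E_i=E_i(0,\varrho/2)$. By \eqref{alt}, the function $\min\{(w_i)_+,1/8\}$ vanishes on a fixed portion of $B_{\varrho/2}$. Poincar\'e's inequality and \eqref{DG} therefore yield
\[
|E_{i+1}|\le C\int_{E_i\setminus E_{i+1}}|\nabla w_i|\,dy\le C|E_i\setminus E_{i+1}|^{1/p_-'}.
\]
Raising to the power $p_-'$ and summing, we find that $i_*|E_{i_*}|^{p_-'}\le C$.

Next let $k_l=(1-2^{-l})/8$, $t_l=\varrho(1+2^{-l})/4$, and $Y_l=|E_{i_*}(k_l,t_l)|$. Apply the Sobolev inequality in $W^{1,1}(B_{t_{l+1}})$ to $(w_{i_*}-k_l)_+$ and use \eqref{DG}. This gives
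\[
2^{-l}\,Y_{l+1}^{1-1/n}\le C\,2^{lp_+}Y_l^{1-\nu},
\]
which has the form \eqref{iteration} since $\nu<1/n$. Fix $i_*$ so that $Y_0=|E_{i_*}|$ is small enough. Then $Y_l\to0$, and hence $u\le z_{i_*+1}$ a.e.\ in $B_{r/16}(x_0)$. Finally, \eqref{length-scale} shows that
\[
|[z_{i_*+1},z_+]|_\lambda\ge2^{-i_*p_+\gamma_+}\,r/8=:\theta r.\qedhere
\]
\end{proof}

It remains to pass from $|\cdot|_\lambda$ to the ordinary length $|\cdot|$. This is where the continuity of $p$ in $z$ is needed.

\begin{proof}[\textbf{Proof of the H\"older estimate in Theorem~\ref{thm:reg}}]
Fix a structural $\alpha\in(0,1/3)$ with
\[
16^{-3\alpha}\ge1-\theta,\qquad(1-3\alpha)(p_--1)\ge n/m.
\]
Choose $r_0\le1$, depending on the data, such that $\lambda_0:=r_0^{-p_+}$ satisfies $\lambda_0\ge Kr_0^{-n/m}$ and $2\|u\|_{L^\infty(\R^n)}\lambda_0^{-\gamma_-}\le r_0$. This is possible since $p_+>n/m$ and $p_+\gamma_->1$. For $x_0\in\overline\Omega$, put
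\[
r_j=16^{-j}r_0,\quad I_j=I(r_j),\quad P_j=\max_{z\in I_j}p(x_0,z)-1,\quad\Sigma_j=\sum_{i<j}P_i,\quad\lambda_j=16^{(1-3\alpha)\Sigma_j}\lambda_0.
\]
Then $Kr_j^{-n/m}\le\lambda_j\le r_j^{-N}$ for all $j$.

We have $|I_j|_{\lambda_j}\le r_j$ for all $j$. Indeed, this holds for $j=0$. If it holds for $j$, then \eqref{length-scale} and Proposition~\ref{prop:osc} give
\[
|I_{j+1}|_{\lambda_{j+1}}\le16^{-(1-3\alpha)}|I_{j+1}|_{\lambda_j}\le16^{-(1-3\alpha)}(1-\theta)r_j\le r_{j+1}.
\]
Choose $\ell>0$ with $\omega(\ell)\le\alpha(p_--1)$. Then $I_j$ contains an interval of length $\min\{|I_j|,\ell\}$ on which $p(x_0,\cdot)-1\ge(1-\alpha)P_j$. As $1-3\alpha\le(1-2\alpha)(1-\alpha)$, we deduce that
\begin{equation}\label{Ij}
\min\{|I_j|,\ell\}\le r_j\lambda_j^{1/((1-\alpha)P_j)}\le C_0\,16^{-j+(1-2\alpha)\Sigma_j/P_j},
\end{equation}
with $C_0$ depending on the data.

Fix $j_0\ge1$ with $C_016^{-\alpha j_0}\le\ell$. If $j\ge j_0$ and $|I_j|>\ell$, then \eqref{Ij} forces $(1-\alpha)jP_j\le(1-2\alpha)\Sigma_j$. Equivalently,
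\[
\Sigma_{j+1}\le\Big(1+\frac\beta j\Big)\Sigma_j,\qquad\beta=\frac{1-2\alpha}{1-\alpha}<1.
\]
If this holds for all $j_0\le j<J$, then $(p_--1)J\le\Sigma_J\le CJ^\beta$, which bounds $J$. Since the intervals $I_j$ decrease, there is $j_1$ depending only on the data such that $|I_{j_1}|\le\ell$.

For $j\ge i\ge j_1$ we now have $P_i\le P_j+\omega(\ell)\le(1+\alpha)P_j$. Thus $\Sigma_j/P_j\le C+(1+\alpha)j$. Since $(1-2\alpha)(1+\alpha)\le1-\alpha$, estimate \eqref{Ij} becomes $|I_j|\le C16^{-\alpha j}$. This holds uniformly in $x_0\in\overline\Omega$. Hence the extension of $u$ by $\psi$ belongs to $C^\alpha(\R^n)$, with norm depending on the data.
\end{proof}

\subsection{Global higher integrability}
We now know that $q=p_u$ is uniformly continuous on $\R^n$, with a modulus depending on the data. Set
\[
G=|\nabla u|^{q-1}\chi_\Omega,\qquad e_\lambda=(G/\lambda)^{q'},\qquad\mathcal E=\int G^{q'}dx=\int_\Omega|\nabla u|^q\,dx.
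\]

\begin{lemma}\label{lm:level}
There is a structural constant $\sigma\in(0,1)$ with the following property. Let $x_0\in\overline\Omega$, $0<r\le1$, and $1\le\lambda\le r^{-N}$. Assume that
\[
\osc_{B_r(x_0)}q\le\frac1{2n},\qquad\lambda^{-1}+\lambda^{-\gamma_-}\|\nabla\psi\|_\infty\le\sigma,\qquad
\fint_{B_r(x_0)}e_\lambda\,dx\le1=\fint_{B_{r/4}(x_0)}e_\lambda\,dx.
\]
Then
\begin{equation}\label{level}
|B_r(x_0)\cap\{G>\sigma\lambda\}|+\int_{B_r(x_0)\cap\{|F|>\sigma\lambda\}}\big(|F|/\lambda\big)^{q'}dx\ge\sigma r^n.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{level} fails. We use the variables \eqref{rescale}, and write $o(1)$ for quantities tending to zero with $\sigma$ at a structural rate. In $B_1\setminus\widetilde\Omega$ we have $|\nabla w|\le\sigma$ a.e. Hence \eqref{flux} gives
\begin{equation}\label{twosided}
\int_{B_1}|\nabla w|^q\,dy\le C,\qquad\int_{B_{1/4}}|\nabla w|^q\,dy\ge C^{-1}.
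\end{equation}
The failure of \eqref{level} means that $|\nabla w|=o(1)$ outside a set of measure at most $\sigma$. By H\"older's inequality and \eqref{twosided}, $\|\nabla w\|_{L^1(B_1)}=o(1)$. The failure of \eqref{level} also gives $\int_{B_1}\mathbf f^{\,q'}dy=o(1)$.

If $B_{1/2}\subset\widetilde\Omega$, let $g$ be the mean of $w$ on $B_1$. Otherwise let $g(y)=r^{-1}\Psi_\lambda(\psi(x_0+ry))$; then $w-g$ vanishes on a fixed portion of $B_1$ by \eqref{thick}. In both cases $|\nabla g|\le\sigma$. Put $q_0=\inf_{B_1}q$. The Poincar\'e and Sobolev inequalities give
\[
\int_{B_1}|w-g|\,dy=o(1),\qquad\int_{B_1}|w-g|^{q_0+1/n}\,dy\le C.
\]
For $s\ge0$ and $T\ge1$ we have $s^q\le T^{p_+}s+T^{-1/(2n)}s^{q_0+1/n}$. Therefore $\int_{B_1}|w-g|^q\,dy=o(1)$.

Apply \eqref{cacc} with both signs and with $\eta\in C_c^\infty(B_{1/2})$ equal to one on $B_{1/4}$. Since $\nabla w=\nabla g$ a.e.\ on $\{w=g\}$, we obtain $\int_{B_{1/4}}|\nabla w|^q\,dy=o(1)$. For small $\sigma$ this contradicts \eqref{twosided}.
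\end{proof}

\begin{proof}[\textbf{Proof of the gradient estimate in Theorem~\ref{thm:reg}}]
Let $0<2\delta\le\min\{1,m-p_-'\}$, with $\delta$ to be chosen. By uniform continuity, there is a Lipschitz function $Q$ on $\R^n$ such that
\[
\delta\le d:=Q-q'\le2\delta.
\]
Its Lipschitz constant depends only on $\delta$ and the data.

Let $\lambda\ge1$, and let $x_0\in\{G>\lambda\}$ be a Lebesgue point of $e_\lambda$. Since $e_\lambda(x_0)>1$ and $\int e_\lambda\,dx\le\mathcal E/\lambda$, there is a largest $r>0$ with $\fint_{B_{r/4}(x_0)}e_\lambda\,dx=1$. It satisfies $r^n\le C\mathcal E/\lambda$, and the averages over larger concentric balls are at most one. Hence there is $\lambda_*$, depending on $\delta$ and the data, such that for $\lambda\ge\lambda_*$ all the assumptions of Lemma~\ref{lm:level} hold and
\[
\log\lambda\ \osc_{B_{5r}(x_0)}Q\le1.
\]
Thus $\lambda^Q$ varies by at most the factor $e$ on $B_{5r}(x_0)$.

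By Vitali's lemma, select disjoint balls $B_{r_i}(x_i)$ of this kind such that the balls $B_{5r_i}(x_i)$ cover almost all of $\{G>\lambda\}$. We have $\int_{B_{5r_i}(x_i)}\lambda^Qe_\lambda\,dx\le C\lambda^{Q(x_i)}r_i^n$. Using \eqref{level} and summing over $i$, we get
\begin{equation}\label{goodlambda}
\int_{\{G>\lambda\}}\lambda^dG^{q'}dx\le C_*\int_{\{G>\sigma\lambda\}}\lambda^Q\,dx+C_*\int_{\{|F|>\sigma\lambda\}}\lambda^d|F|^{q'}dx\qquad\text{for }\lambda\ge\lambda_*.
\end{equation}
The constant $C_*$ is structural and independent of $\delta$.

For $T>\lambda_*$, let $G_T=\min\{G,T\}$ and $\mathcal I_T=\int G^{q'}G_T^{\,d}\,dx<\infty$. Integrate \eqref{goodlambda} over $(\lambda_*,T)$ with respect to $d\lambda/\lambda$. Since $1\le Q\le m$ and $G_T^Q\le G^{q'}G_T^{\,d}$, Fubini's theorem gives
\[
\frac1{2\delta}\big(\mathcal I_T-\lambda_*\mathcal E\big)\le C_*\sigma^{-m}\,\mathcal I_T+\frac{C_*}{\delta\sigma}\int_\Omega|F|^Q\,dx.
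\]
Fix $\delta$ so that $4\delta C_*\sigma^{-m}\le1$. Absorbing $\mathcal I_T$ and letting $T\to\infty$, we obtain $\int G^Q\,dx\le C$. As $(q-1)Q\ge q+\delta(p_--1)$, this proves \eqref{main-est} with $\e=\delta(p_--1)$.
\end{proof}

\section{Existence and uniqueness}\label{sec:main}
\subsection{Existence of weak solutions}
Both parts of Theorem~\ref{thm:exist} use the following form of Minty's argument.

\begin{lemma}\label{lm:minty}
Let \eqref{P}--\eqref{A1} hold and let $F\in L^{p_-'}(\Omega;\R^n)$. Let $A_k$ be Carath\'eodory maps satisfying \eqref{A2}, with $A_k\to A$ uniformly on $\Omega\times\R\times B_R$ for every $R$. Let $u_k\in\psi+W_0^{1,p_-}(\Omega)$ be bounded functions such that $V_k=A_k(x,u_k,\nabla u_k)$ and $V_k\cdot\nabla u_k$ are integrable, and
\begin{equation}\label{energy-k}
\int_\Omega(V_k-F)\cdot\nabla(u_k-\psi)+b(u_k)(u_k-\psi)\,dx=0.
\end{equation}
Assume that $u_k\to u$ a.e.\ and weakly in $W^{1,p_-}(\Omega)$, that $V_k\rightharpoonup V$ in $L^1$, and that $|\nabla u|^{p_u}$, $|V|^{p_u'}$, and $b(u)u$ are integrable. If
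\begin{equation}\label{limit-eq}
\int_\Omega(V-F)\cdot\nabla\varphi+b(u)\varphi\,dx=0
\end{equation}
for all bounded $\varphi\in W_0^{1,p_u(\cdot)}(\Omega)$, then $V=A(x,u,\nabla u)$. Thus $u$ is a weak solution of \eqref{ME}.
\end{lemma}
\begin{proof}
By truncation and dominated convergence, \eqref{limit-eq} holds for $\varphi=u-\psi$. The functions $b(u_k)(u_k-\psi)$ are uniformly bounded below. Hence Fatou's lemma and \eqref{energy-k} give
\[
\limsup_{k\to\infty}\int_\Omega V_k\cdot\nabla u_k\,dx\le\int_\Omega V\cdot\nabla u\,dx.
\]
For a bounded field $\xi$ we have $A_k(x,u_k,\xi)\to A(x,u,\xi)$ boundedly a.e. Monotonicity of $A_k$ then yields
\[
\int_\Omega\big(V-A(x,u,\xi)\big)\cdot(\nabla u-\xi)\,dx\ge0.
\]
By truncation and \eqref{A1}, this extends to all $\xi\in L^{p_u(\cdot)}(\Omega;\R^n)$. Take $\xi=\nabla u-t\zeta$ with $\zeta$ bounded, divide by $t$, and let $t\to0^+$.
\end{proof}

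\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exist}}]
(a) Let $\omega(t)=Lt$. Whenever $u-\psi\in W_0^{1,p_u(\cdot)}(\Omega)$, Theorem~\ref{thm:density}(ii) applies with $U=\R^n$, $q=p_u$, and $h=Lu$. Consequently, if $V\in L^{p_u'(\cdot)}$, $b(u)\in L^1$, and \eqref{limit-eq} holds for $\varphi\in C_c^\infty(\Omega)$, then it holds for all bounded $\varphi\in W_0^{1,p_u(\cdot)}(\Omega)$. This already proves the last assertion of the theorem.

For existence we use a singular perturbation as in \cite{CO}, namely $A_k=A+k^{-1}|\xi|^{N-2}\xi$. Since $N>\max\{n,p_+\}$, the corresponding operator is bounded, coercive, and pseudomonotone on $W_0^{1,N}(\Omega)$, and hence onto \cite[Chapter~2]{Li}. Let $u_k\in\psi+W_0^{1,N}(\Omega)$ solve \eqref{ME} with $A_k$ in place of $A$. Then \eqref{energy-k} holds. Together with Young's inequality and the bound $|b(z)\psi|\le\frac12b(z)z+C$, it gives
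\[
\int_\Omega|\nabla u_k|^{p_{u_k}}+k^{-1}|\nabla u_k|^N+b(u_k)u_k\,dx\le C.
\]
Along a subsequence, $u_k\to u$ a.e.\ and weakly in $W^{1,p_-}$, and $A(x,u_k,\nabla u_k)\rightharpoonup V$ in $L^{p_+'}$. Also, $k^{-1}|\nabla u_k|^{N-1}\to0$ in $L^{N'}$. The bound on $b(u_k)u_k$ gives $b(u_k)\to b(u)$ in $L^1$ and $b(u)u\in L^1$. By \eqref{A1} and Lemma~\ref{lm:lsc}, both $|\nabla u|^{p_u}$ and $|V|^{p_u'}$ are integrable. Identity \eqref{limit-eq} holds for $\varphi\in C_c^\infty(\Omega)$ by passing to the limit. The first paragraph and Lemma~\ref{lm:minty} complete the proof of (a).

\smallskip
(b) Define
\[
p_k(x,z)=\sup_{t\in\R}\big\{p(x,z+t)-k|t|\big\},\qquad\delta_k=\omega(p_+/k)+1/k,\qquad R_k=e^{1/\delta_k}.
\]
Then $p\le p_k\le\min\{p+\delta_k,p_+\}$. Moreover, $p_k$ satisfies \eqref{P} both with $\omega$ and with the linear modulus $kt$. Let
\[
A_k(x,z,\xi)=A(x,z,\xi)+(|\xi|-R_k)_+^{\,p_k(x,z)-1}\frac\xi{|\xi|}.
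\]
These fields are monotone, and $A_k=A$ for $|\xi|\le R_k$, where $R_k\to\infty$. They satisfy \eqref{A1} with exponent $p_k$ and a constant independent of $k$. Indeed, $|\xi|^{p_k}\le e\,2^{p_+}|\xi|^p$ for $|\xi|\le2R_k$, while the added term gives the coercivity for $|\xi|\ge2R_k$.

By (a), problem \eqref{ME} with $A_k$ and $p_k$ has a weak solution $u_k$. Put $q_k=p_k(\cdot,u_k)$ and $V_k=A_k(x,u_k,\nabla u_k)$. Theorem~\ref{thm:reg}, used with the modulus $\omega$, gives
\[
\|u_k\|_{C^\alpha(\overline\Omega)}+\int_\Omega|\nabla u_k|^{q_k+\e}+|V_k|^{q_k'+\e/p_+}\,dx\le C
\]
uniformly in $k$. Along a subsequence, $u_k\to u$ uniformly and weakly in $W^{1,p_-}$, and $V_k\rightharpoonup V$ in $L^{p_+'}$. Thus \eqref{limit-eq} holds for $\varphi\in C_c^\infty(\Omega)$. By Lemma~\ref{lm:lsc}, both $|\nabla u|^{p_u}$ and $|V|^{p_u'+\e/p_+}$ are integrable.

Since $p_u$ is uniformly continuous, there is a Lipschitz exponent $q$ on $\R^n$ with
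\[
p_u'\le q'\le p_u'+\min\{\e/p_+,\ m-p_-'\}.
\]
Then $V-F\in L^{q'(\cdot)}$ and $W_0^{1,p_u(\cdot)}(\Omega)\subset W_0^{1,q(\cdot)}(\Omega)$. Theorem~\ref{thm:density}(ii), applied to $q$ with $h=0$, extends \eqref{limit-eq} to all bounded $\varphi\in W_0^{1,p_u(\cdot)}(\Omega)$. Lemma~\ref{lm:minty} now applies.
\end{proof}

\subsection{Comparison of weak solutions}
The higher integrability in \eqref{main-est} absorbs the logarithm in \eqref{U3}. It also provides test functions that are admissible for two different solutions. After that, cases (ii) and (iii) follow the constant exponent arguments of \cite{BGM,CMP}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:unique}}]
Both solutions satisfy \eqref{main-est}. Put $W=|\nabla u|+|\nabla v|$ and
\[
E_\delta=\{0<u-v<\delta,\ W>0\},\qquad\varphi_\delta=\min\{(u-v)_+/\delta,\,1\}.
\]
Then $\nabla\varphi_\delta=\delta^{-1}\chi_{E_\delta}\nabla(u-v)$. Fix $0<\kappa<\min\{\e/3,\,p_--1,\,1/2\}$, and then $\delta_0>0$ with $\omega(\delta_0)\le\kappa/2$. On $E_{\delta_0}$ we have $|p_u-p_v|\le\kappa/2$, so $(1+W)^{p_u+2\kappa}$ is integrable there. It follows that, for $\delta\le\delta_0$, the function $\varphi_\delta$ belongs to both $W_0^{1,p_u(\cdot)}(\Omega)$ and $W_0^{1,p_v(\cdot)}(\Omega)$. It also follows that
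\[
H:=W^{p_u/2}\big(W^{-\kappa}+W^\kappa\big)\in L^2(E_{\delta_0}).
\]
From \eqref{U2} and \eqref{U3} we get, on $E_\delta$,
\begin{equation}\label{Hbound}
|A(x,u,\nabla u)|+|A(x,v,\nabla v)|+\delta^{-1}|A(x,u,\nabla v)-A(x,v,\nabla v)|\le C\,W^{(p_u-2)/2}H.
\end{equation}
Set
\[
X_\delta=\Big(\int_{E_\delta}W^{p_u-2}|\nabla\varphi_\delta|^2dx\Big)^{1/2}<\infty,\qquad Y_\delta=\|H\|_{L^2(E_\delta)}.
\]
The sets $E_\delta$ decrease to the empty set, so $Y_\delta\to0$ as $\delta\to0$.

Test both equations with $\varphi_\delta$ and subtract. Since $\varphi_\delta$ is bounded and lies in $W_0^{1,p_-}(\Omega)$, we have $\int(F_1-F_2)\cdot\nabla\varphi_\delta=\int(f_1-f_2)\varphi_\delta$. Thus \eqref{U1} and \eqref{Hbound} give
\begin{equation}\label{kato}
\delta\big(\Lambda^{-1}X_\delta^2-CX_\delta Y_\delta\big)+\int_\Omega\big(b(u)-b(v)\big)\varphi_\delta\,dx\le\int_\Omega(f_1-f_2)_+\,dx.
\end{equation}
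The first term is at least $-C\delta Y_\delta^2$. Letting $\delta\to0$ proves \eqref{contraction}, and case (i) follows.

Now let $f_1\le f_2$. The integral on the left of \eqref{kato} is nonnegative, so $X_\delta\le CY_\delta\to0$. In case (ii) we have $W^{2-p_u}\le1+W$, and therefore
\[
\int_\Omega\varphi_\delta\,dx\le C\int_\Omega|\nabla\varphi_\delta|\,dx\le CX_\delta\Big(\int_\Omega(1+W)\,dx\Big)^{1/2}\to0.
\]
Hence $|\{u>v\}|=0$.

In case (iii), let $c=\max_{\overline\Omega} u$ if $f_1\ge0$, and $c=\min_{\overline\Omega} u$ if $f_1\le0$. Then $f_1(u-c)\le0$. Testing the equation for $u$ with $(u-c)\varphi_\delta$ and using \eqref{Hbound}, we get
\[
\Lambda^{-1}\int_\Omega\varphi_\delta|\nabla u|^{p_u}dx\le C\int_\Omega|A(x,u,\nabla u)|\,|\nabla\varphi_\delta|\,dx\le CX_\delta Y_\delta\to0.
\]
So $\nabla u=0$ a.e.\ on $\{u>v\}$. The same argument for the second equation gives $\nabla v=0$ a.e.\ on this set. Thus $\nabla(u-v)_+=0$, and $u\le v$.
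\end{proof}

\appendix
\section{Two examples}\label{app}
Here $n=2$, $(r,\phi)$ are polar coordinates, and $e_r,e_\phi$ is the polar frame. Both constructions are variants of Zhikov's saddle point example \cite{Z1}. The first shows that the density statement used for Theorem~\ref{thm:exist}(a) fails if $p$ is only H\"older continuous in $z$.

\begin{proposition}\label{ex:density}
Let $0<\beta<1$ and $p(z)=2+\operatorname{sgn}(z)\min\{|z|^\beta,1/2\}$. There are a disc $\Omega$ and a continuous $u\in W^{1,1}(\Omega)$ with $|\nabla u|^{p_u}\in L^1(\Omega)$ such that $C_c^\infty(\Omega)$ is not dense in $W_0^{1,p_u(\cdot)}(\Omega)$.
\end{proposition}
\begin{proof}
Fix $1<a<2/\beta-1$, and let $\Omega$ be a small disc centered at the origin. Put $L=\log(1/r)$ and $s=aL^{-1}\log L$, so that $r^{-s}=L^a$. Let $\chi(\phi)\in[-1,1]$ be smooth and periodic, equal to $1$ near $0$ and $\pi$, and equal to $-1$ near $\pm\pi/2$. For $u=s^{1/\beta}\chi(\phi)$ we have $|p_u-2|\le s$ and
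\[
|\nabla u|^{p_u}\le Cs^{2/\beta}L^ar^{-2}\in L^1(\Omega).
\]
Choose smooth periodic functions $v_1,v_2$ such that $v_1'$ is supported in $\{\chi=-1\}$, $v_2'$ is supported in $\{\chi=1\}$, and $\int_0^{2\pi}v_1v_2'\,d\phi=1$. Let $\eta\in C_c^\infty(\Omega)$ be radial and equal to one near the origin. Set $v=\eta\,v_1(\phi)$ and $X=r^{-1}v_2'(\phi)e_r$. Then
\[
|\nabla v|^{p_u}\le C+Cr^{-2}L^{-a},\qquad|X|^{p_u'}\le Cr^{-2}L^{-a/(1+s)},
\]
and both functions are integrable. The field $X$ is the rotated gradient of $v_2(\phi)\in W^{1,1}(\Omega)$. Hence the continuous functional $\varphi\mapsto\int X\cdot\nabla\varphi\,dx$ vanishes on $C_c^\infty(\Omega)$. Its value at $v$ is $-1$.
\end{proof}

The second example shows that Theorem~\ref{thm:reg} fails without continuity in $z$.

\begin{proposition}\label{ex:jump}
Let $P>3/2$, and let $p(z)=3/2$ for $|z|\le1$ and $p(z)=P$ for $|z|>1$. There is a measurable function $a$, lying between two positive constants, such that
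\[
\dv\big(a(x)|\nabla u|^{p(u)-2}\nabla u\big)=0\quad\text{in }B_1
\]
has a bounded weak solution with Lipschitz boundary values which is discontinuous at the origin.
\end{proposition}
\begin{proof}
Let $\beta=1-\frac1{2(P-1)}\in(0,1)$. On $[-\pi/4,\pi/4]$ put $U(\phi)=1-\frac\beta4\phi^2-c\phi^4$, where $c>0$ is chosen so that $U(\pm\pi/4)=0$. The function $-\beta U/(2U')$ equals $1/\phi$ plus a smooth odd function. Hence the equation $2U'Z'=-\beta UZ$ has a smooth odd solution $Z$ such that $-Z/U'$ is smooth and positive on the closed interval. Define
\[
(u,V)=\begin{cases}
\big(1+r^\beta U(\phi),\ r^{1/2}Z(\phi)\big),&|\phi|\le\pi/4,\\
\big(2-4\phi/\pi,\ r^{1/2}Z(\pi/4)\big),&\pi/4\le\phi\le3\pi/4,
\end{cases}
\]
and extend both functions so that they are odd under $x\mapsto-x$. They are locally Lipschitz away from the origin, and $V\in W^{1,3}(B_1)$. Thus $X=r^{-1}V_\phi\,e_r-V_r\,e_\phi$ satisfies $\int X\cdot\nabla\varphi\,dx=0$ for every $\varphi\in W_0^{1,3/2}(B_1)$.

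Inside the first sector we have $p(u)=P$ and
\[
\nabla u=r^{\beta-1}\big(\beta Ue_r+U'e_\phi\big),\qquad X=-\frac Z{2U'}\,r^{-1/2}\big(\beta Ue_r+U'e_\phi\big).
\]
In the second sector we have $p(u)=3/2$ and
\[
\nabla u=-\frac4{\pi r}\,e_\phi,\qquad X=-\frac12Z(\pi/4)\,r^{-1/2}e_\phi.
\]
In both sectors $X$ is a positive multiple of $\nabla u$, and both $|X|$ and $|\nabla u|^{p(u)-1}$ are comparable to $r^{-1/2}$. Hence $X=a(x)|\nabla u|^{p(u)-2}\nabla u$ with $a$ as required. Finally, $|\nabla u|^{p(u)}\le Cr^{-3/2}$ is integrable, while $u\ge1$ in the first sector and $u\le-1$ in the opposite one.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABD} D. Adamadze, A. Kh. Balci, and L. Diening. Variable exponent regularity via Muckenhoupt condition. arXiv:2608.12095.
\bibitem{Al} Yu. A. Alkhutov. The Harnack inequality and the H\"older property of solutions of nonlinear elliptic equations with a nonstandard growth condition. \emph{Differ. Equ.} 33 (1997).
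\bibitem{ABO1} B. Andreianov, M. Bendahmane, and S. Ouaro. Structural stability for variable exponent elliptic problems, I: The $p(x)$-Laplacian kind problems. \emph{Nonlinear Anal.} 73 (2010).
\bibitem{ABO2} B. Andreianov, M. Bendahmane, and S. Ouaro. Structural stability for variable exponent elliptic problems, II: The $p(u)$-Laplacian and coupled problems. \emph{Nonlinear Anal.} 72 (2010).
\bibitem{BDS} A. Kh. Balci, L. Diening, and M. Surnachev. New examples on Lavrentiev gap using fractals. \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{BGM} L. Boccardo, T. Gallou\"et, and F. Murat. Unicit\'e de la solution de certaines \'equations elliptiques non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992).
\bibitem{BB} M. Borowski, P. Bousquet, I. Chlebicka, B. Lledos, and B. Miasojedow. Discarding Lavrentiev's gap in non-autonomous and non-convex variational problems. arXiv:2410.14995.
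\bibitem{Bo} P. Bousquet. Non occurrence of the Lavrentiev gap for multidimensional autonomous problems. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 24 (2023).
\bibitem{CMP} J. Casado-D\'iaz, F. Murat, and A. Porretta. Uniqueness results for pseudomonotone problems with $p>2$. \emph{C. R. Math. Acad. Sci. Paris} 344 (2007).
\bibitem{CF} P. Cattiaux and M. Fradon. Entropy, reversible diffusion processes, and Markov uniqueness. \emph{J. Funct. Anal.} 138 (1996).
\bibitem{CO} M. Chipot and H. B. de Oliveira. Some results on the $p(u)$-Laplacian problem. \emph{Math. Ann.} 375 (2019).
\bibitem{Di} E. DiBenedetto. \emph{Degenerate Parabolic Equations}. Springer, 1993.
\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o, and M. R\r{u}\v{z}i\v{c}ka. \emph{Lebesgue and Sobolev Spaces with Variable Exponents}. Lecture Notes in Math. 2017, Springer, 2011.
\bibitem{ER} D. E. Edmunds and J. R\'akosn\'ik. Density of smooth functions in $W^{k,p(x)}(\Omega)$. \emph{Proc. Roy. Soc. London Ser. A} 437 (1992).
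\bibitem{FZ} X. Fan and D. Zhao. A class of De Giorgi type and H\"older continuity. \emph{Nonlinear Anal.} 36 (1999).
\bibitem{Ha} P. H\"ast\"o. Counter-examples of regularity in variable exponent Sobolev spaces. \emph{Contemp. Math.} 370 (2005).
\bibitem{HNP} L. Hoang, T. Nguyen, and T. Phan. Gradient estimates and global existence of smooth solutions to a cross-diffusion system. \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{KL} J. Kinnunen and J. L. Lewis. Higher integrability for parabolic systems of $p$-Laplacian type. \emph{Duke Math. J.} 102 (2000).
\bibitem{Li} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.
\bibitem{HMN} H.-M. Nguyen. Some new characterizations of Sobolev spaces. \emph{J. Funct. Anal.} 237 (2006).
\bibitem{N} T. Nguyen. Boundary regularity for quasilinear elliptic equations with general Dirichlet boundary data. arXiv preprint, 2018.
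\bibitem{NP} T. Nguyen and T. Phan. Interior gradient estimates for quasilinear elliptic equations. \emph{Calc. Var. Partial Differential Equations} 55 (2016).
\bibitem{OS} S. Ouaro and N. Sawadogo. Suitable Radon measure for nonlinear Dirichlet boundary $p(u)$-Laplacian problem. \emph{Le Matematiche} 77 (2022).
\bibitem{RZ} M. R\"ockner and T. S. Zhang. Uniqueness of generalized Schr\"odinger operators, II. \emph{J. Funct. Anal.} 119 (1994).
\bibitem{SO} N. Sawadogo and S. Ouaro. Multivalued nonlinear Dirichlet boundary $p(u)$-Laplacian problem. \emph{Mem. Differ. Equ. Math. Phys.} 96 (2025).
\bibitem{Z1} V. V. Zhikov. On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3 (1995).
\bibitem{Z2} V. V. Zhikov. On some variational problems. \emph{Russian J. Math. Phys.} 5 (1997).
\bibitem{Z3} V. V. Zhikov. On density of smooth functions in Sobolev--Orlicz spaces. \emph{Zap. Nauchn. Sem. POMI} 310 (2004).
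\bibitem{Z4} V. V. Zhikov. On the technique for passing to the limit in nonlinear elliptic equations. \emph{Funct. Anal. Appl.} 43 (2009).
\end{thebibliography}

\end{document}
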